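# Complete and Decidable Projection for Parameterised Multiparty Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameterised global type describes one protocol for each value of its parameters, usually with a growing number of participants. Existing projections for such types are incomplete, while existing complete projections assume a fixed set of participants. This paper computes the exact set of parameter values at which a parameterised global type has a live and faithful implementation over FIFO channels. Types may combine choice, recursion and nested primitive recursion, with indices in Presburger or Büchi arithmetic. If messages carry the current loop indices and each input names its sender, the algorithm applies to every such type and produces one generic end-point machine. With unmodified messages, it applies whenever a participant's recent events locate it in the protocol up to bounded ambiguity. In that case it also checks end-point types with the same property against the protocol, which covers the ring, the mesh and the Fast Fourier Transform at all sizes. Wildcard inputs are handled on hierarchical topologies. Two undecidability results show that restrictions of this kind are unavoidable.

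**Keywords:** session types, parameterised protocols, projection, implementability, monadic second-order logic, FFT.

## 1. Introduction

Multiparty session types [10] specify a protocol by a *global type* and derive the behaviour of each participant by *projection*. Parallel algorithms and services are rarely written for a fixed number of participants. Deniélou, Yoshida, Bejleri and Hu [7] therefore added indexed participants and the recursor of Gödel's System T, so that a whole family of protocols can be specified and checked once.

We explain the remaining difficulty through an example. A master asks $n$ workers in turn until one accepts, and then continues with $Z$:

$$\mathsf{let}\ \mathbf z=Z\ \mathsf{in}\ \ \mathbf R\ \mathbf z\ \lambda i.\lambda\mathbf x.\big(\mathtt M\to\mathtt W[i]:\mathsf{ask}.\ \mathtt W[i]\to\mathtt M:\{\mathsf{no}:\mathbf x,\ \mathsf{yes}:\mathbf z\}\big)\ n. \tag{1}$$

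If $Z=\mathsf{end}$, the protocol is implementable only for $n\le1$, since otherwise the last worker cannot know whether to wait. If $Z$ sends $\mathsf{stop}$ to every worker, it is implementable for all $n$. The projection of [7] rejects both versions, because it cannot merge the loop variable $\mathbf x$ with $Z$.

A second difficulty appears after projection, since a programmer's end-point type seldom has the loop structure of the global type. For its sequence, ring, mesh and FFT examples, [7] must either bound the parameters or use the rule ⌊WfRecExt⌋, whose premise is proved by hand.

For a fixed set of participants, complete projection is now understood [20, 11, 12]. Those algorithms test one instance at a time, so the central question for parameterised types remains: *can we decide, for all sizes at once and without rejecting correct protocols, whether a global type can be implemented, and whether given end-point types implement it?*

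The answer depends on two features. Messages may be *plain*, or *stamped* with the values of the enclosing loop indices. Inputs may be *directed*, naming their sender as in [7], or *wildcards* that accept one of several senders. The contributions are as follows.

- *Complete projection for all stamped types* (Theorem 4.4). With directed inputs, we compute an arithmetic formula defining exactly the implementable instances, and one generic machine that implements all of them. The topology and the nesting of loops, choices and recursion are unrestricted.
- *Wildcard inputs* (Theorem 4.6). The same holds with wildcards on hierarchical topologies, which include rings, pipelines and stars. Stamps are unnecessary when the participants' names reveal the indices.
- *Complete projection and type checking for plain messages* (Theorem 4.8). For *legible* types, we compute the implementable instances, and also the instances implemented by given legible end-point types. This covers the examples of [7] just mentioned, including the FFT (§5).
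- *Undecidability* (Theorem 4.9). With plain messages, the general problem is undecidable for three participants and loops of depth two. With wildcards, it is undecidable on a mesh, even with stamps.

To our knowledge, these are the first sound and complete decision procedures for the implementability of global types with unboundedly many participants.

Section 2 defines types and implementations. Section 3 characterises implementability for one instance. Section 4 proves the main theorems, and Section 5 gives examples. Section 6 concludes and discusses related work.

## 2. Types and implementations for parameterised multiparty sessions

### 2.1. Global and end-point types

**Indices.** Fix either Presburger arithmetic $(\mathbb N,+)$ or Büchi arithmetic $(\mathbb N,+,V_2)$, where $V_2(x)$ is the largest power of 2 dividing $x$. *Definable* means first-order definable in the chosen structure. Both theories are decidable, and the following facts hold effectively [9, 3].

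- Every Presburger formula is equivalent to a Boolean combination of linear inequalities and congruences.
- A relation is Büchi-definable iff the binary expansions of its tuples, padded with zeros and read in parallel, form a regular language.

All our definability statements are effective: the formula can be computed. *Bounded* means bounded by a computable constant that is independent of the parameter values and of the participant.

**Types.** Let $e$ range over total definable functions of the index variables, and $\varphi$ over formulas. A participant $p$ has the form $\mathtt A[e_1]\cdots[e_m]$, where $\mathtt A$ is one of finitely many roles.

$$\begin{aligned}G::={}&p\to\{q_k:l_k.G_k\}_{k\in I}\ \mid\ \mathsf{end}\ \mid\ \mathbf x\ \mid\ \mu\mathbf x.G\ \mid\ \mathbf R\ G\ \lambda i.\lambda\mathbf x.G'\ e\\ \mid{}&\mathsf{if}\ \varphi\ \mathsf{then}\ G\ \mathsf{else}\ G'\ \mid\ \mathsf{let}\ \mathbf x=G\ \mathsf{in}\ G'\end{aligned}$$

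In an interaction, $I$ is finite and non-empty, and the pairs $(q_k,l_k)$ are distinct for all index values. We write $p\to q:\{l_k:G_k\}$ when there is one receiver. In a recursor, $G$ is the *base* and $G'$ the *body*. The notation $\mathtt{foreach}(i<e)\{G'\};G$ abbreviates $\mathbf R\ G\ \lambda i.\lambda\mathbf x.G'\{\mathbf x/\mathsf{end}\}\ e$. Types have no free type variables. Their free index variables $\bar n$ are the *parameters*.

*End-point types* have the same grammar, with interactions replaced by selections $\oplus\{q_k:l_k.T_k\}$ and branchings $\&\langle q,\{l_k:T_k\}\rangle$. An end-point type for a role takes the participant's own indices as further parameters.

Compared with [7], recursors are fully applied and return types rather than type families, payload sorts are treated as labels, and delegation is omitted. On the other hand, guards are arbitrary formulas and a sender may choose its receiver.

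### 2.2. Semantics

The *events* are $pq!m$, in which $p$ outputs $m$ to $q$, and $pq?m$, in which $p$ inputs $m$ from $q$. Both are events *of* $p$.

For each value of $\bar n$, a type unfolds into a finite rooted graph $G(\bar n)$. A node consists of a *control point* and the values $\bar x$ of the recursor indices in scope. The control points are the subterm occurrences, one input point for each branch of an interaction, and one *header* for each recursor. A header carries an additional counter. The edges are as follows.

- An interaction at $\bar x$ is an *output node* of $p$. For each $k$ it has an edge $pq_k!l_k$ to an *input node* of $q_k$. The only edge of that node is labelled $q_kp?l_k$ and leads to $G_k$ at $\bar x$.
- A recursor at $\bar x$ leads to its header at $(\bar x,e)$. The header leads from $(\bar x,0)$ to the base at $\bar x$, and from $(\bar x,v+1)$ to the body at $(\bar x,v)$. Its variable at $(\bar x,v,\bar z)$ leads to the header at $(\bar x,v)$.
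- A conditional leads to the selected branch, $\mu\mathbf x.G$ leads to $G$, and $\mathsf{let}\ \mathbf x=G\ \mathsf{in}\ G'$ leads to $G'$. A variable bound by $\mu$ or $\mathsf{let}$ leads to the term it denotes, dropping the indices that go out of scope.

Only edges of the first kind are labelled, and only reachable nodes are kept. The graph of an end-point type is built in the same way: a selection gives one output node and a branching gives one input node, each with one edge per branch.

The *stamped* graph $G^\sharp(\bar n)$ uses the message $(l_k,\bar x)$ in place of $l_k$. Stamping changes the protocol, since receivers learn the indices and senders must know them.

A *run* is a finite path from the root. We write $\rho{\restriction}p$ for the sequence of events of $p$ in a run or word $\rho$.

### 2.3. Implementations

A *machine* for $p$ is a deterministic transition system over the events of $p$, possibly infinite, in which no state enables both an input and an output. We write $\mathrm{en}(t)$ for the events enabled at $t$, and $T\cdot h$ for the state reached by the word $h$. A machine is *directed* if the inputs enabled at any one state have the same sender.

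A finite word of events is *FIFO* if, in each of its prefixes and on each channel $(p,q)$, the messages received form a prefix of those sent. An *execution* of a network $(T_p)_p$ is a FIFO word $w$ such that every $T_p\cdot(w{\restriction}p)$ exists. A run $\rho$ *covers* $w$ if $w{\restriction}p$ is a prefix of $\rho{\restriction}p$ for all $p$.

**Definition 2.1 (Implementation).** A network *implements* the graph of a global type if it satisfies two conditions.

1. *Fidelity:* its executions are exactly the FIFO words covered by runs.
2. *Liveness:* if $w$ is an execution and $T_p\cdot(w{\restriction}p)$ enables an event, then some execution extending $w$ contains a further event of $p$.

The implementation is *directed* if all its machines are.

We use two observations.

**(O1)** If $\rho$ covers a FIFO word $w$, appending the missing events in the order of $\rho$ gives a FIFO word with the same projections as $\rho$. Indeed, each appended input comes after its output. In particular, fidelity implies that all queues can always be emptied.

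**(O2)** If a run $\sigma$ covers the events of a run $\rho$, then one of them is a prefix of the other. Indeed, runs can diverge only at an output node, by distinct events of the same participant.

## 3. Projecting parameterised multiparty interactions

### 3.1. The canonical projection

This subsection adapts the coherence conditions of [11, 12] to Definition 2.1. Fix a graph and a participant $p$.

The input and output nodes of $p$ are *visible*. A node is *dead* if no visible node is reachable from it. Let $\mathrm{next}(u)$ contain the visible nodes reachable from $u$ without an event of $p$, and also the symbol $\bot$ if a dead node is reachable in this way. This set is never empty. Put $\mathrm{en}(\bot)=\emptyset$ and define

$$K(\varepsilon)=\mathrm{next}(\text{root}),\qquad K(ha)=\bigcup\{\mathrm{next}(u): s\in K(h)\text{ has an edge labelled }a\text{ to }u\}.$$

Thus $K(h)$ is non-empty iff $h$ is a *history*, that is, $h=\rho{\restriction}p$ for some run $\rho$. Two elements of the same $K(h)$ are *twins*. For a disjoint union of graphs, $K(h)$ is the union of their sets.

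The *canonical projection* onto $p$ has the non-empty sets $K(h)$ as states and transitions $K(h)\xrightarrow{a}K(ha)$. For an end-point type these sets are singletons, and this construction gives the directed machine that the type denotes.

The *face* of an input node is its sender. The face of an output node or of $\bot$ is its set of enabled events.

Let $s$ be an input node of $p$ with sender $q$, and let $\pi$ be a path from the successor of $s$. An output on $\pi$ is *tainted* if its sender is $p$ or is the receiver of an earlier tainted output. An event $pr?m$ with $r\ne q$ *overtakes* $s$ if some such $\pi$ ends with an untainted output $rp!m$ that is its first output from $r$ to $p$.

**Lemma 3.1 (Characterisation).** *A network implements the graph iff, for all $p$, $h$ and $s\in K(h)$, the state $t=T_p\cdot h$ exists and*

- *(a) $\mathrm{en}(t)\supseteq\mathrm{en}(s)$, with equality unless $s$ is an input node;*
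- *(b) no event of $\mathrm{en}(t)$ overtakes $s$.*

*Proof.* **Necessity.** Take a run $\rho$ with history $h$ that ends at $s$, or at a dead node if $s=\bot$. By fidelity, $t$ exists and $\mathrm{en}(t)\supseteq\mathrm{en}(s)$. By fidelity and (O2),

(∗) in an execution extending $\rho$, the next event of $p$, if there is one, belongs to $\mathrm{en}(s)$.

If $s=\bot$, liveness gives $\mathrm{en}(t)=\emptyset$. If $s$ is an output node, then $t$ enables only outputs. These can be performed immediately, so (∗) gives equality.

Suppose that $a=pr?m\in\mathrm{en}(t)$ overtakes $s$ along $\pi$. Delete from $\pi$ all events of $p$, and all events of any other participant that follow a tainted output addressed to it. Append what remains to $\rho$, and call the result $v$. Each participant keeps a prefix of its events, and each remaining input keeps its output. So $v$ is a covered FIFO word, hence an execution. Moreover $v{\restriction}p=h$, and $m$ is at the head of channel $(r,p)$. Then $va$ is an execution, contradicting (∗).

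**Sufficiency.** Every history is accepted by its machine, so covered FIFO words are executions.

For the converse, call a run $\rho$ *compatible* with $w$ if, for every $p$, one of $\rho{\restriction}p$ and $w{\restriction}p$ is a prefix of the other. We show that every run compatible with an execution $w$ extends to a run covering $w$. Applied to the empty run, this gives fidelity. The proof is by induction on $|w|$, and then on the number of events of $w$ missing from $\rho$.

Say that $p$ *lags* if $\rho{\restriction}p$ is a proper prefix of $w{\restriction}p$. In that case $T_p\cdot(\rho{\restriction}p)$ enables an event, so by (a) the end of $\rho$ is not dead for $p$. If some participant lags, extend $\rho$ by a shortest path to a node $s$ of a lagging participant, say $p$. Only participants that do not lag act on this path, so compatibility is preserved.

Write $w=vav'$, where $a$ is the first missing event of $p$. It suffices to show $a\in\mathrm{en}(s)$, for then we can extend $\rho$ by $a$. If $s$ is an output node, this follows from (a). Otherwise $s$ has a single input $b$, from some $q$, and $a$ is also an input.

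*Case: $a$ has sender $q$.* Then $a$ and $b$ receive the $j$-th message of channel $(q,p)$ for the same $j$. The $j$-th output on that channel occurs in both $w{\restriction}q$ and $\rho{\restriction}q$, so $a=b$ by compatibility.

*Case: $a$ has sender $r\neq q$.* The run $\rho b$ is compatible with the shorter execution $v$, so it extends to a run $\rho b\pi$ covering $v$. The output consumed by $a$ occurs in $v$. Since channel $(r,p)$ is empty after $\rho$, this is the first output from $r$ to $p$ on $\pi$.

No tainted output of $\pi$ occurs in $v$. To see this, consider the first one that does. Its sender is not $p$, since $v{\restriction}p=\rho{\restriction}p$. So its sender has already received an earlier tainted output, which must also occur in the FIFO word $v$, a contradiction. Hence $a$ overtakes $s$, and (b) excludes this case.

For liveness, let $\rho$ cover $w$ and let $T_p\cdot(w{\restriction}p)$ enable an event. If $\rho{\restriction}p=w{\restriction}p$, then by (a) we can extend $\rho$ to include another event of $p$. Now apply (O1). ∎

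**Corollary 3.2 (Completeness of the canonical projection).**

1. *A directed implementation exists iff all twins have equal faces.*
2. *An implementation exists iff any twins $s,s'$ with different faces are input nodes such that the event of $s'$ does not overtake $s$.*

*In each case the canonical projections form such an implementation.*

*Proof.* Apply Lemma 3.1 to two elements of the same $K(h)$ to obtain necessity. Conversely, the state $K(h)$ enables $\bigcup_{s\in K(h)}\mathrm{en}(s)$. Under either condition, the canonical projections are therefore machines satisfying (a) and (b). Under the first, they are directed. ∎

### 3.2. Hierarchical and legible types

Finding twins requires following two runs together, each with its own counters. Stamps tie these counters to one another. The following classes allow us to add wildcards or to dispense with stamps.

**Definition 3.3 (Hierarchical types).** A type is *hierarchical* if, in each interaction with enclosing indices $i_1,\dots,i_j$, every participant either mentions only parameters or has the form

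$$\mathtt A[i_1]\cdots[i_{m-1}][i_m+c]\qquad(1\le m\le j,\ c\text{ constant}).$$

It is also *explicit* if, whenever $j\ge1$, the sender or receiver of each branch has this form with $m=j$.

A *repeat* is a recursor whose index does not occur in its body and which lies inside no $\mu$ and no recursor body. It is entered at most once in a run, and its argument $e$ depends only on the parameters.

The *relaxed graph* forgets the counter of each repeat. The header of a repeat then has two unlabelled edges, a *tick* to the body and an *exit* to the base. A relaxed run is *legal* if each repeat ticks at most $e$ times, and exactly $e$ times if it exits. Legal runs correspond bijectively to runs of the original graph. The forgotten counter is $e$ minus the number of ticks.

Fix $d\ge1$ and pad histories on the left with $d$ copies of a dummy event $\diamond$. For a word $w$ of length $d$ and a face $\alpha$, let $L(w,\alpha)$ be the set of visible nodes with face $\alpha$ reached by a relaxed run whose padded history ends in $w$.

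**Definition 3.4 (Legible types).** A global or end-point type is *$(d,k)$-legible* if $|L(w,\alpha)|\le k$ for all parameter values, participants, $w$ and $\alpha$. It is *legible* if this holds for some $d$ and $k$.

Informally, a participant's last $d$ events and its current face determine its position up to $k$ possibilities, apart from the counters of repeats.

## 4. Properties of projection

### 4.1. Basic properties

We first show that monadic second-order (MSO) properties of the graphs can be expressed in the index arithmetic. For Büchi arithmetic, the next two statements are parameterised forms of results of Dekking [6] and Bárány [1].

**Lemma 4.1 (Products).** *Let $M$ be a finite monoid and let $f(\bar y,i)\in M$ be definable. Then $F(\bar y,n)=f(\bar y,0)\cdots f(\bar y,n-1)$ is definable.*

*Proof.* **Presburger arithmetic.** Describe $f$ using $c$ inequalities and some congruences whose moduli divide $P$. For fixed $\bar y$, each inequality changes its truth value at most once as $i$ grows. So $[0,n)$ splits into at most $c+1$ intervals on which all the inequalities are constant, and we can quantify over their endpoints.

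On each interval $f$ has period $P$. If the interval has length $qP+r$ with $r<P$, its product is $u^qv$, where $u$ and $v$ are the products of the first $P$ and the first $r$ values. For each $u\in M$, the sequence $u^q$ is ultimately periodic in $q$, hence definable.

**Büchi arithmetic.** Replace $f$ by the function of $(\bar y,n,i)$ that equals $f(\bar y,i)$ for $i<n$ and $1$ otherwise. It is computed by a deterministic automaton with state set $S$ and an output map $S\to M$, reading the most significant digits first and allowing leading zeros.

For a digit word $w$ for $(\bar y,n)$, let $\Phi_w(s)$ be the product of the outputs of the states $s\cdot(w,v)$, over $v\in\{0,1\}^{|w|}$ in increasing order. Then

$$\Phi_{aw}(s)=\Phi_w(s\cdot(a,0))\ \Phi_w(s\cdot(a,1)).$$

So a finite automaton with state set $M^S$ computes $\Phi_w$ from right to left. Since $n<2^{|w|}$, the value of $\Phi_w$ at the initial state is $F(\bar y,n)$. ∎

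Let $Q$ be the set of control points, including one for $\bot$, and let $D$ be the maximal length of an index vector. Put $N_0=0$. Let $N_{j+1}$ be the maximum of $N_j$ and all values of recursor arguments on indices at most $N_j$. Then $N=N_D$ is a definable function of the parameters that bounds all indices.

Padding with zeros, we regard nodes as *positions* in $[0,N]^D\times Q$, ordered lexicographically. A relation on positions is *monadic* if it is defined by an MSO formula over this order and finitely many definable unary predicates. These predicates may depend on the parameters and on $p$.

**Proposition 4.2 (Transfer).** *Every monadic relation is definable.*

*Proof.* Treat the free positions as further parameters, each marked by a unary predicate. The formula becomes a sentence about a word whose letters are a definable function of the position. By the Büchi–Elgot–Trakhtenbrot theorem [21], an MSO sentence effectively defines a regular language. Its truth therefore depends only on the image of the word in a computable finite monoid. To define that image, multiply over $Q$ and then apply Lemma 4.1 once for each coordinate, starting with the last. ∎

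Monadic relations are closed under first-order operations, under selecting the $j$-th element of a set for fixed $j$, and under the transitive closure of binary relations. This remains true when positions carry tags from a finite set. For example, an edge is a node tagged with a branch number. We have no such closure for relations between *pairs* of positions, which is what twins require.

The positions that share their first $j$ coordinates form an interval, and the starts of these intervals form a definable set. Hence, for a constant $c$, the following relation is monadic:

$$\text{the first }j-1\text{ coordinates agree, and the }j\text{-th coordinates differ by }c. \tag{2}$$

Each edge rule of §2.2 combines such relations with definable conditions on its source or on its target. So edges, reachability, deadness and $\mathrm{next}$ are monadic. The same holds for relaxed graphs and disjoint unions.

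In particular, membership in $L(w,\alpha)$ is definable, so $(d,k)$-legibility is decidable. For a legible type, suitable $d$ and $k$ can be found by search.

### 4.2. Decidability of projection with stamps

A *generic machine* is a family of transition systems indexed by $(\bar n,p)$, whose states are tuples of numbers of a fixed length and whose initial state and transitions are definable. Write $f\sim f'$ when the edges $f,f'$ carry the same event of $p$.

**Lemma 4.3.** *Suppose that $\sim$ is monadic and its classes have bounded size. Then the twin relation is definable, and some generic machine has the same traces as the canonical projections.*

*Proof.* Call $(f,f')$ *coupled* if $f\sim f'$ and their sources are twins. The coupled pairs are generated from the $\sim$-related pairs with sources in $K(\varepsilon)$ by the following rule. Pass from $(f,f')$ to $(g,g')$ when $g\sim g'$, the source of $g$ is in $\mathrm{next}$ of the target of $f$, and likewise for $g'$ and $f'$.

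Encode $(f,f')$ as $(f,j)$, where $f'$ is the $j$-th member of the class of $f$. The tag $j$ is bounded and decoding is monadic. So the rule is a monadic relation on tagged positions, and so is its transitive closure. Two nodes are twins iff both are in $K(\varepsilon)$, or they lie in $\mathrm{next}$ of the respective targets of a coupled pair. Proposition 4.2 gives the first claim.

Represent the state after $ha$ by the set of edges labelled $a$ that leave $K(h)$. This set has bounded size, and its update is first-order in $\mathrm{next}$. Adding an initial state gives the generic machine. ∎

**Theorem 4.4 (Complete projection with stamps).** *For every global type $G$, the set of $\bar n$ such that $G^\sharp(\bar n)$ has a directed implementation is definable. One can construct a generic machine that provides such an implementation at every $\bar n$ in this set.*

*Proof.* Edges with the same stamped event have the same index vector, so the classes of $\sim$ are bounded. For two given control points and branches, equality of their events at a common index vector is a definable unary condition. Hence $\sim$ is monadic. Equality of faces is definable, so Lemma 4.3 and Corollary 3.2(1) apply. ∎

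Thus implementability is decidable over any definable range of parameters, and a failing instance can be computed when there is one. With one Presburger parameter, the implementable sizes form an ultimately periodic set.

We can also decide how much the participants need to be told about the parameters.

**Corollary 4.5.** *Given a definable function $\kappa(\bar n,p)$, it is decidable whether all $G^\sharp(\bar n)$ have directed implementations in which the machine of $p$ depends only on $p$ and $\kappa(\bar n,p)$.*

*Proof.* By Lemma 3.1, it is necessary that twins in the disjoint union of $G^\sharp(\bar n)$ and $G^\sharp(\bar n')$ have equal faces whenever $\kappa(\bar n,p)=\kappa(\bar n',p)$. This is also sufficient: take as machine the tree of all histories of $p$ in the instances with the given value of $\kappa$. Lemma 4.3 applies to the union, with parameters $(\bar n,\bar n')$. ∎

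### 4.3. Wildcard inputs

**Theorem 4.6 (Complete projection with wildcards).** *Let $G$ be hierarchical. The set of $\bar n$ such that $G^\sharp(\bar n)$ has an implementation is definable, and one generic machine provides all these implementations. If $G$ is explicit, the same holds for $G(\bar n)$.*

*Proof.* Equality of a participant at one node with a participant at another is monadic. If either mentions only parameters, it is a unary condition on the other node. Otherwise it is an instance of (2).

If $G$ is explicit, it follows that $\sim$ is monadic without stamps. Its classes are bounded, because an event, a control point and a branch determine the index vector. So Lemma 4.3 applies in both cases. By Corollary 3.2(2), it remains to define overtaking.

Consider a witnessing path $\pi$. Removing a cycle before its last edge only removes outputs, so it creates no taint and no earlier output on the same channel. Hence simple paths suffice.

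An MSO formula can quantify over the edge set of a simple path and order its edges by reachability within that set. It can then define the tainted outputs as the least set closed under the rule of §3.1, which uses only this order and equality of participants. So the relation "the output edge $f$ ends a path witnessing that its message overtakes $s$" is monadic, hence definable. Comparing that message and its sender with the event of a twin is a first-order condition. ∎

### 4.4. Plain messages and type checking

Without stamps, two indistinguishable runs may be in different loops, with indices related in no fixed way, and their repeat counters may drift apart. We handle the indices by describing one run with finitely many bits attached to the other. We handle the counters by showing that they change only near a bounded set of configurations.

We use Parikh's theorem [18]: the vectors of letter counts of a regular language form a computable semilinear, hence definable, set. Consequently, in a finite graph whose edges carry semilinear sets of vectors, the sums along the paths between two vertices form a computable semilinear set.

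**Lemma 4.7 (Twins in legible types).** *Consider a legible type, or the disjoint union of two. Let $\mathit{Bad}$ be a definable set of pairs of visible nodes or $\bot$ that contains all pairs with different faces. The set of $(\bar n,p)$ for which some twins form a bad pair is definable.*

*Proof.* Choose $d,k$ witnessing legibility. For a union, take the larger $d$ and add the two bounds $k$. Call a history $h$ *safe* if no $K(h')$ contains a bad pair, where $h'$ ranges over the prefixes of $h$, including $h$.

We construct a definable set $S$ of twins that contains every pair of visible nodes of $K(h)$ for safe $h$. This suffices. By considering a shortest unsafe history, bad twins exist iff they occur in $K(\varepsilon)$ or one common event after a pair of $S$. That condition is first-order in $S$ and $\mathrm{next}$.

**(1) Bounding the branching.** We work in the relaxed graph and call ticks and exits *marks*. The number of marks is bounded. Let $\mathrm{near}(u)$ be the set of visible nodes reachable from $u$ without marks or events of $p$.

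A *move* is a path without events of $p$, from a node $u$ to a visible node, such that $|\mathrm{near}(u^*)|\le k$. Here $u^*$ is the target of the last mark on the path, or $u$ if there is none. There is a *step* $s\xRightarrow{a}t$ if the visible node $s$ has an edge labelled $a$ followed by a move to $t$. Since $t\in\mathrm{near}(u^*)$, each node has a bounded number of steps. The existence of a step from $s$ to $t$ is monadic.

A legal run that has a safe history and ends at a visible node consists of a move followed by steps. Indeed, consider a maximal stretch without events of $p$, after the history $h'$. Unmarked edges do not affect legality, so every node of $\mathrm{near}(u^*)$ represents an element of $K(h')$. These nodes have the same face by safety. They therefore lie in one set $L(w,\alpha)$, which has at most $k$ elements.

To treat the beginning uniformly, add a node $\circ$ with a face of its own. Give it a $\diamond$-step to itself and a $\diamond$-step for each move from a root. Put $L(\diamond^d,\mathrm{face}(\circ))=\{\circ\}$.

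**(2) Following two runs.** A *frame* consists of $d$ consecutive steps and one further node:

$$s_0\xRightarrow{a_1}s_1\ \cdots\xRightarrow{a_d}s_d,\qquad s'\in L(a_1\cdots a_d,\mathrm{face}(s_d)).$$

Its *left* and *right* nodes are $s_d$ and $s'$. The number of frames with a given $s_0$ is bounded. A *transition* takes steps $s_d\xRightarrow{a}t$ and $s'\xRightarrow{a}t'$, appends the first, drops $s_0$, and replaces $s'$ by $t'$, provided the result is a frame. In the initial frame all nodes are $\circ$.

A path from the initial frame to any other frame gives two relaxed runs with the same history. By part (1), any two legal runs that have the same safe history and end at visible nodes arise in this way.

A transition is *quiet* if both its moves are unmarked, and *loud* otherwise. The same two frames may be joined by one transition of each kind. The *weight* of a transition is the set of vectors that count the marks, separately on the left and on the right, over the moves realising it. A quiet transition has weight $\{0\}$.

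The mark sequences of the marked moves from $u$ to $t$ are determined by finite data: which marks can come first, which can follow which, and which can come last. These data are definable. By Parikh's theorem, all weights belong to a computable finite list of semilinear sets, and it is definable which weight a transition has.

**(3) Quiet paths are definable.** Encode a frame as $(s_0,j)$, where $j$ is its lexicographic rank among the frames starting at $s_0$. A transition leads from $(s_0,j)$ to some $(s_1,j')$, where $s_1$ is the $i$-th step-successor of $s_0$ for a bounded $i$. This relation between $s_0$ and $s_1$ is monadic.

For fixed $i,j,j'$, both frames are definable functions of $s_0$. So the existence of a quiet transition between them is a definable *unary* property of $s_0$. Quiet transitions therefore form a monadic relation on tagged positions. By Proposition 4.2, quiet reachability between frames is definable.

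**(4) Loud transitions lead to a bounded set.** A *landmark* is the initial frame, or a frame reached by a loud transition followed by exactly $2d$ further transitions. The set of landmarks is definable, and we claim that its size is bounded.

After a loud transition, the left or the right node lies in a set $\mathrm{near}(u^*)$ of size at most $k$, where $u^*$ is the target of a mark. This leaves boundedly many possibilities for that node and for its next $d$ steps. Those steps determine $d$ events and a final face, which the two sides share. By legibility, there are then boundedly many possibilities for the left node. After $d$ more transitions, that node is the first node $s_0$ of the frame. The claim follows.

**(5) Counting the marks.** Call a quiet path followed by at most $2d+1$ transitions a *segment*. Cut any path from the initial frame at each visit to a landmark. Within a piece, at most $2d$ transitions can follow a loud one, so every piece is a segment.

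Weights of segments belong to a computable finite list. By parts (2) and (3), the existence of a segment of a given weight between two frames is definable.

For a target frame $F$, form the graph whose vertices are $F$ and the landmarks, numbered lexicographically, and whose edges record the weights of segments. Only finitely many such labelled graphs are possible, and each occurs for a definable set of $(\bar n,p,F)$. Apply Parikh's theorem to each. This defines the relation "$F$ is reachable from the initial frame with mark counts $\bar c$ on the left and $\bar c'$ on the right".

Finally, require that $F$ is not initial and that $\bar c,\bar c'$ are legal. Use these counts to restore the forgotten counters of the left and right nodes. By part (2), the resulting pairs form the required set $S$. ∎

**Theorem 4.8 (Complete projection and type checking with plain messages).** *Let $G$ be legible.*

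1. *The set of $\bar n$ such that $G(\bar n)$ has a directed implementation is definable.*
2. *Given a legible end-point type for each role, the set of $\bar n$ at which these types implement $G(\bar n)$ is definable.*

*Proof.* For (1), let $\mathit{Bad}$ consist of the pairs with different faces, and combine Lemma 4.7 with Corollary 3.2(1).

For (2), take the disjoint union of $G$ and the end-point type $T$ of $p$. A pair is bad if its faces differ, or if it is a pair $(t,s)$, from $T$ and $G$ respectively, that violates Lemma 3.1(a).

Suppose that there are no bad twins. By induction on the histories $h$ of $G$, the state $T\cdot h$ exists and satisfies (a). Condition (b) holds because $T$ is directed. If this is so for all $p$, the network is an implementation.

Conversely, suppose that the network is an implementation. For each history $h$ of $G$, condition (a) holds, and so all elements of $K(h)$ have the face of $T\cdot h$. For any other word, $K(h)$ has at most one element. So there are no bad twins. Lemma 4.7, followed by quantification over $p$, completes the proof. ∎

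### 4.5. Undecidability

**Theorem 4.9 (Limits of projection).** *Implementability for all parameter values is undecidable in each of the following settings.*

1. *Plain messages, with or without wildcards, for types with three participants, one binary choice and loops nested to depth two.*
2. *Stamped or plain messages, with wildcards, for types with one parameter and loops nested to depth two, whose indexed participants have the forms $\mathtt X[i][j]$, $\mathtt X[i][j+1]$ and $\mathtt X[i+1][j]$.*

*Proof.* **(1)** Solvability of polynomial equations over $\mathbb N$ is undecidable [15]. After naming intermediate products, we may assume a system $f_j(\bar n)=g_j(\bar n)$, $1\le j\le r$, of degree at most two with coefficients in $\mathbb N$.

Loops of depth two give a type $F_1$ in which $\mathtt B$ sends $\mathtt C$ the word $a^{f_1(\bar n)}b\cdots a^{f_r(\bar n)}b$. Define $F_2$ in the same way from the $g_j$, and consider

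$$\mathtt A\to\mathtt B:\{1:\ F_1;\ \mathtt C\to\mathtt B:1,\quad 2:\ F_2;\ \mathtt C\to\mathtt B:2\}.$$

Twins of $\mathtt A$ and of $\mathtt B$ have equal faces. If $\bar n$ solves the system, then $\mathtt C$ has twin output nodes with different faces. Otherwise neither word is a prefix of the other, and all distinct twins of $\mathtt C$ are inputs from $\mathtt B$. By Corollary 3.2, the instance is implementable, in either sense, iff $\bar n$ is not a solution.

**(2)** A tiling problem consists of a finite set $\Theta$, adjacency relations $H,V\subseteq\Theta^2$, and non-empty sets of permitted tiles that depend on which sides of the square a cell touches. By the standard encoding of halting computations [8], it is undecidable whether some square $[0,n]^2$ can be tiled.

Let $F$ loop over $i,j<n+1$ and do the following at each cell.

- $\mathtt C$ chooses a permitted tile $\theta$. In a fixed order, it sends $\theta$ to $\mathtt P$, to $\mathtt R$, and to $\mathtt X_\tau[i][j]$, $\mathtt X_\tau[i+1][j]$ and $\mathtt X_\tau[i][j+1]$ for every $\tau\in\Theta$.
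- $\mathtt P$ sends $a$ to $\mathtt X_\theta[i][j]$.
- In a fixed order, each $\mathtt X_\tau[i+1][j]$ with $(\theta,\tau)\notin H$ and each $\mathtt X_\tau[i][j+1]$ with $(\theta,\tau)\notin V$ sends $a$ to $\mathtt R$.

Consider the type

$$\begin{aligned}\mathtt C\to\mathtt Q:\{\ &1:\ \mathtt C\to\mathtt R:1.\ \ \mathtt Q\to\mathtt P:a.\ \ F;\ \ \mathtt R\to\mathtt P:b,\\ &2:\ \mathtt C\to\mathtt R:2.\ \ \mathtt R\to\mathtt P:b.\ \ F\ \}.\end{aligned}$$

The cells are visited in a fixed order. Each participant of a cell knows its tile before doing anything else there, and the two copies of $F$ use the same stamps. So the only twins with different faces are the two initial inputs of $\mathtt P$.

Since $\mathtt Q$ sends nothing in branch 2, implementability fails iff $\mathtt P\mathtt R?b$ overtakes the input from $\mathtt Q$ in branch 1. Both occurrences of $b$ have the empty stamp.

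In that branch, $\mathtt C$ receives nothing, so its outputs are untainted. The participant $\mathtt X_\tau[i][j]$ receives a tainted message exactly when $\tau$ is chosen at $(i,j)$. Indices decrease, so the cells $(i+1,j)$ and $(i,j+1)$, if present, precede $(i,j)$. Thus $\mathtt R$ receives a tainted message iff two chosen neighbours violate $H$ or $V$. Its final output can be untainted iff $[0,n]^2$ has a tiling. ∎

The type in (1) is hierarchical, and it would be legible if repeats could be nested. So Theorem 4.6 needs explicitness for plain messages, and Theorem 4.8 cannot admit a second level of repeats. The type in (2) fails to be hierarchical only because of the offset in $\mathtt X_\tau[i+1][j]$.

## 5. Projection and typing examples

### 5.1. Protocols with choice

Both versions of protocol (1) are explicit and hierarchical. They are also legible: a worker has boundedly many nodes, and the master's face determines its index. The implementable sizes are $\{0,1\}$ without the $\mathsf{stop}$ messages and $\mathbb N$ with them.

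The answer can also depend on a congruence. Consider

$$\begin{aligned}\mathtt A\to\mathtt B:\{\ &1:\ \mathtt{foreach}(i<n)\{\mathtt B\to\mathtt C:a\};\ \mathtt B\to\mathtt C:b.\ \mathtt C\to\mathtt B:1,\\ &2:\ \mu\mathbf x.\,\mathtt B\to\mathtt C:\{a:\ \mathtt B\to\mathtt C:a.\,\mathbf x,\ \ b:\ \mathtt C\to\mathtt B:2\}\ \}.\end{aligned}$$

Its relaxed graph has bounded size, so the type is legible. Participant $\mathtt C$ receives $a^nb$ in the first branch and a word of $(aa)^*b$ in the second. The protocol is therefore implementable exactly for odd $n$.

### 5.2. Repetition, sequence, ring and mesh

The loop of the repetition example [7, §5.1] is a repeat, both in the global type and in its end-point types. In the sequence, ring and mesh protocols [7, §§5.2–5.4], each worker has boundedly many nodes, and the programmer's end-point types are case distinctions without loops.

All these types are legible. Theorem 4.8(2) decides for all sizes whether the end-point types implement the protocols, without stamps or a hand proof.

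### 5.3. Fast Fourier Transform

The FFT type of [7, §2.6] uses expressions such as $i\cdot2^{n-l}+j$, which are not definable. A change of indices removes them. Take the number of machines $N$ as the parameter. Let $\mathrm{Stage}(h)$ say that $h<N$ is a power of two, and let $\mathrm{Bit}(x,h)$ say that the digit of weight $h$ in $x$ is 1. Both are Büchi-definable.

Write $h$ for $N-u$, and omit the payloads and the empty $\mathsf{else}$ branches. The protocol is

$$\begin{aligned}&\mathtt{foreach}(x<N)\{\mathtt W[x]\to\mathtt W[x]\};\\&\mathtt{foreach}(u<N)\{\ \mathsf{if}\ \mathrm{Stage}(h)\ \mathsf{then}\ \mathtt{foreach}(x<N)\{\ \mathsf{if}\ \neg\mathrm{Bit}(x,h)\ \mathsf{then}\\&\qquad\mathtt W[x]\to\mathtt W[x+h].\ \ \mathtt W[x+h]\to\mathtt W[x].\ \ \mathtt W[x]\to\mathtt W[x].\ \ \mathtt W[x+h]\to\mathtt W[x+h]\ \}\}.\end{aligned}$$

For $N=2^n$, this lists the interactions of the original type in the same order.

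Abbreviate an output to $\mathtt W[y]$ by $!y$ and an input from it by $?y$. The process for machine $x<N$ has the end-point type

$$\begin{aligned}&!x;\ \mathtt{foreach}(u<N)\{\ \mathsf{if}\ \mathrm{Stage}(h)\ \mathsf{then}\\&\qquad\mathsf{if}\ \neg\mathrm{Bit}(x,h)\ \mathsf{then}\ {?x};\,{!(x+h)};\,{?(x+h)};\,{!x}\ \ \mathsf{else}\ {?x};\,{?(x-h)};\,{!(x-h)};\,{!x}\ \};\ {?x}.\end{aligned}$$

For $x\ge N$ the type is $\mathsf{end}$. The loop is shifted relative to the global one, since a message to oneself is received in the following iteration.

Neither type has a choice. In both, an event with another machine occurs at most once, and at most two consecutive events concern messages to oneself. So any three consecutive symbols of a padded history determine the current node, and both types are $(3,1)$-legible.

Theorem 4.8(2) therefore reduces the check for every power of two to one decidable sentence of Büchi arithmetic. This replaces the inductions on bits and the loop transformation in [7, §5.5].

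## 6. Conclusion and related work

Complete projection extends to protocols with unboundedly many participants. With stamps and directed inputs it applies to all the types of §2. Legibility makes stamps unnecessary, and a hierarchical topology permits wildcards. In each case the result is an exact arithmetic description of the implementable instances.

The procedures use repeated automaton constructions. We claim no elementary complexity bound and have not implemented them. Delegation, recursors returning type families, and wildcards on all-to-all topologies are not treated.

### 6.1. Related work

**Parameterised session types.** The recursor-based types and the parallel algorithms of §5 come from Deniélou, Yoshida, Bejleri and Hu [7]. Pabble [17] restricts the language to obtain terminating projection and type checking. Charalambides, Dinges and Agha [5] give sufficient conditions for projecting parameterised actor protocols. Castro et al. [4] infer role variants and prove that their well-formedness check is decidable and their projection correct. None of these works is complete for implementability. Our generic projection is a definable machine, whereas that of [7] is a term of the end-point grammar.

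**Implementability.** Stutz [20] and Li, Stutz, Wies and Zufferey [11] established decidability and complete projection for finite global types. The subset construction and the substance of Lemma 3.1 are due to [11], and overtaking is a form of the message availability analysis of [14]. We included a proof because Definition 2.1 requires each participant to know when it has finished.

Li et al. [12] reduce the implementability of infinite-state protocols to reachability questions, including reachability of pairs of runs. Their procedure is complete relative to an oracle for a fixpoint logic. Li and Wies [13] extend this approach to other network models. Pischke and Yoshida [19] prove a different kind of completeness, namely that live synchronous typing contexts have global types. Our condition on faces is a semantic counterpart of the coinductive full merge that they use. All these works fix the set of participants.

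Bollig et al. [2] study message sequence charts with process creation. They give a decidable necessary condition for implementability, which is also sufficient on a subclass.

**Logic and stamps.** Proposition 4.2 follows the method of Bárány [1] for lexicographically presented words. The new steps here are the encodings of pairs of runs in Lemmas 4.3 and 4.7 and of causal dependence in Theorem 4.6. Attaching loop counters to messages is an established implementation technique, used for example in Naiad [16]. Theorems 4.4 and 4.9(1) show that, for directed inputs, it turns an undecidable projection problem into a decidable one.
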